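\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Clodd}{{\rm Cl}_o}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\KK}{{\mathcal K}}

\title[Multiquadratic fields of exponent $3$ and $5$]
{A simpler determination of the imaginary multiquadratic fields
of exponent $3$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kl\"uners and Komatsu determined, under ERH, the imaginary biquadratic
and triquadratic fields whose class group has exponent $3$ or $5$.
We simplify their proof. A criterion on quadratic subfields replaces
Fr\"ohlich's symbols, and a congruence for the split primes makes their
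large computer search for exponent $5$ unnecessary.
What remains is a small enumeration, the same for both exponents.
We specify it completely, but quote its numerical output.
\end{abstract}

\maketitle

\section{Introduction}

Imaginary abelian fields with a small class group have been listed in
several cases. For class number $1$, the biquadratic list is due to Brown
and Parry \cite{BP} and the full list to Yamamura \cite{Ya}.
The biquadratic fields of class number $3$ were found by Jung and Kwon
\cite{JK}. Elsenhans, Kl\"uners and Nicolae \cite{EKN} prescribed the
exponent of the class group instead of its order, and treated imaginary
quadratic fields under the extended Riemann hypothesis (ERH), that is,
the Riemann hypothesis for Dedekind zeta functions.

Write $C_m$ for the cyclic group of order $m$. A Galois extension of $\Q$
with group $C_2^n$ is called $n$-quadratic, and biquadratic or
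triquadratic when $n=2$ or $3$. Our subject is the following pair of
results of Kl\"uners and Komatsu \cite{KK}.

\begin{theorem}\label{three}
For $r=1,2,3,4$ respectively, $C_3^r$ is the class group of at least
\begin{enumerate}
\item $163$, $122$, $32$, $1$ imaginary biquadratic fields,
\item $23$, $29$, $7$, $1$ imaginary triquadratic fields.
\end{enumerate}
Under ERH these numbers are exact, and $r\geq5$ does not occur.
\end{theorem}

\begin{theorem}\label{five}
For $r=1,2,3,4$ respectively, $C_5^r$ is the class group of at least
\begin{enumerate}
\item $243$, $274$, $54$, $1$ imaginary biquadratic fields,
\item $18$, $26$, $6$, $1$ imaginary triquadratic fields.
\end{enumerate}
Under ERH these numbers are exact, and $r\geq5$ does not occur.
\end{theorem}

In \cite{KK} the parity of the class number is decided by Fr\"ohlich's
symbols and determinants \cite[Theorem 5.2]{Fr}. In Section~\ref{sec2} we
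prove directly a criterion that involves only class groups of quadratic
subfields.

The main difficulty is then to find certain imaginary quadratic fields
with class group $C_2\times C_u^r$, where $u=3$ or $5$. For $u=3$, the
bound of Bach and Sorenson \cite{BS} places them in the range covered by
\cite{EKN}. For $u=5$ it does not, and \cite[\S6]{KK} uses a separate
optimized search. That search is divided into six cases and runs through
all possible smallest split primes, up to about $14000$.
In Section~\ref{sec3} we show by hand that the range of \cite{EKN}
suffices for $u=5$ too. It follows that the smallest split prime is at
most $193$. Both theorems are thereby reduced to the short enumeration of
Section~\ref{sec4}.

One limitation should be stated plainly. The reduction is proved in full
and uses no result of \cite{KK}, but the final enumeration has not been
run for this paper. Its output, and hence the numerals in the two
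theorems, is quoted from the corresponding part of the computation in
\cite{KK}. We include a program for an independent check.

\section{Reduction to the quadratic subfields}\label{sec2}

For a number field $K$ we write $\Cl(K)$ for the class group, $h(K)$ for
its order, $E(K)$ for its exponent and $\Clodd(K)$ for its odd part.
The narrow class group $\Cl_+(K)$ has the same odd part.
``Unramified'' refers to the finite primes. The \emph{prime
discriminants} are $-4$, $\pm8$ and the numbers $(-1)^{(p-1)/2}p$ for odd
primes $p$. Fix an odd number $u>0$, and call a quadratic field $k$
\emph{admissible} if the exponent of $\Cl_+(k)$ divides $2u$.

The following lemma is well known, cf.\ \cite{Le1}.

\begin{lemma}\label{odd}
If $K$ is $n$-quadratic, then $\Clodd(K)\simeq\prod_k\Clodd(k)$, where
$k$ runs over the quadratic subfields of $K$.
\end{lemma}

\begin{proof}
The group $\Clodd(K)$ is the direct product of its eigenspaces for the
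characters of $\Gal(K/\Q)$. Let $k$ be any subfield. Composing extension
of ideals with the norm in both orders, we see that $\Clodd(k)$ is
isomorphic to the part of $\Clodd(K)$ fixed by $\Gal(K/k)$, because
$[K:k]$ is a power of $2$. So the trivial character has trivial
eigenspace, and the character of a quadratic subfield $k$ has eigenspace
$\Clodd(k)$.
\end{proof}

\begin{theorem}\label{criterion}
Let $K$ be an imaginary $n$-quadratic field with $n=2$ or $3$.
Then $E(K)\mid u$ if and only if
\begin{itemize}
\item[(a)] $K=\Q(\sqrt{d_1},\dots,\sqrt{d_n})$ with prime discriminants
$d_i$, at most one of which is positive, and
\item[(b)] every quadratic subfield of $K$ is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{odd} it suffices to show that $h=h(K)$ is odd if and only
if (a) holds together with
\begin{itemize}
\item[(b$'$)] no quadratic subfield $k$ has an element of order $4$ in
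$\Cl_+(k)$.
\end{itemize}

Let $h$ be odd, and let $H$ be the narrow Hilbert $2$-class field of a
quadratic subfield $k$. Then $HK/K$ is an unramified abelian
$2$-extension of a totally imaginary field, so $H\subseteq K$.
This gives (b$'$). By genus theory $H$ contains the square roots of the
prime discriminant factors of the discriminant of $k$. Hence $K$ is
generated by square roots of prime discriminants $d_1,\dots,d_n$. If
$\sqrt{-4},\sqrt{-8}\in K$, we take $-4$ and $-8$ among them, and (a)
holds. Otherwise the $d_i$ are pairwise coprime, and we only have to
exclude the case $n=3$ with $d_1,d_2>0>d_3$.

In that case the prime $p\mid d_3$ is unramified in the maximal real
subfield $K^+=\Q(\sqrt{d_1},\sqrt{d_2})$, so its decomposition group
there is cyclic. Thus $K$ has at least two primes
$\mathfrak P_1,\mathfrak P_2$ above $p$, and they are ramified over
$K^+$. Write $\mathfrak P_i^h=(\alpha_i)$. All conjugates of the unit
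$\alpha_i/\bar\alpha_i$ have absolute value $1$, so it is a root of
unity. The roots of unity in $K$ form a cyclic group. Hence for some
$\alpha\in\{\alpha_1,\alpha_2,\alpha_1\alpha_2\}$ we have
$\alpha/\bar\alpha=\zeta^2$ with a root of unity $\zeta\in K$.
Then $\alpha/\zeta$ lies in $K^+$, so its valuations at $\mathfrak P_1$
and $\mathfrak P_2$ are even. But one of them equals $h$. This proves (a).

Conversely, assume (a) and let $h$ be even. We show that (b$'$) fails.
The $2$-group $G=\Gal(K/\Q)$ fixes a nontrivial element of
${\rm Hom}(\Cl(K),\pm1)$. So there is an unramified quadratic extension
$L/K$ which is Galois over $\Q$. Put $\Gamma=\Gal(L/\Q)$, and let $z$
generate its central subgroup $\Gal(L/K)$.

Let $\sigma_i\in G$ change the sign of $\sqrt{d_i}$ and fix the other
$\sqrt{d_j}$. The inertia group of a prime $p$ in $G$ is generated by the
$\sigma_i$ with $p\mid d_i$. For each $p$ choose an inertia group
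$\Gamma_p\subseteq\Gamma$. It maps isomorphically onto the one in $G$,
since $L/K$ is unramified. For $p\mid d_i$ let $t_i\in\Gamma_p$ be the
involution above $\sigma_i$. Each commutator $(t_it_j)^2$ is $1$ or $z$.

If all the $t_i$ commuted, they would generate a subgroup of index $2$
containing every inertia group. This is impossible, since $\Q$ has no
unramified quadratic extension. If $n=3$, then by (a) complex conjugation
is, up to a factor $z$, a product of two or three distinct $t_i$. If no
two of the $t_i$ commuted, its square would be $z$, which is also
impossible. After renumbering we therefore have $(t_1t_2)^2=z$ and, if
$n=3$, also $t_2t_3=t_3t_2$.

If $n=2$, put $w=1$. If $n=3$, let $w$ be that one of $t_3$ and $t_2t_3$
which commutes with $t_1$; it is a central involution. Then
$\Gamma/\langle w\rangle$ is dihedral of order $8$, generated by $t_1$
and $t_2$, and $t_3$ maps to $1$ or $t_2$. Each $\Gamma_p$ is abelian and
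generated by some of the $t_i$, so its image is $1$, $\langle t_1\rangle$
or $\langle t_2\rangle$. These groups meet the normal subgroup
$C=\langle t_1t_2\rangle\simeq C_4$ trivially. Hence the fixed field of
$w$ is an unramified cyclic quartic extension of the quadratic field $k$
fixed by $C$. As $z\in C$, we have $k\subset K$, and (b$'$) fails.
\end{proof}

\begin{remark}
The parity statement is a reformulation, for imaginary fields, of
Fr\"ohlich's theorem \cite[Theorem 5.2]{Fr}, which also shows that
$h(K)$ is even for $n\geq4$. The sign condition in (a) is due to Uchida,
see \cite[\S2]{KK}. The argument with $\alpha/\bar\alpha$ is classical.
So is the use of inertia generators of $\Gamma$, for which see \cite{Le2}.
\end{remark}

\section{Bounds for the discriminant and the smallest split prime under ERH}
\label{sec3}

From now on $u=3$ or $5$. Let $I$ consist of the negatives of
\[3,\ 4,\ 7,\ 8,\ 11,\ 19,\ 43,\ 67,\ 163\]
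and of the numbers in the row for $u$ below.
\begin{center}
\begin{tabular}{|c|p{0.8\textwidth}|}
\hline
$u=3$ & 23, 31, 59, 83, 107, 139, 211, 283, 307, 331, 379, 499, 547, 643,
883, 907, 4027\\ \hline
$u=5$ & 47, 79, 103, 127, 131, 179, 227, 347, 443, 523, 571, 619, 683,
691, 739, 787, 947, 1051, 1123, 1723, 1747, 1867, 2203, 2347, 2683,
12451, 37363\\ \hline
\end{tabular}
\end{center}

\begin{theorem}[Elsenhans, Kl\"uners and Nicolae \cite{EKN}]\label{EKN}
Let $k$ be an imaginary quadratic field with discriminant $D$ and
smallest split prime $\ell$.
\begin{enumerate}
\item Under ERH, $E(k)\mid u$ if and only if $D\in I$.
\item If $|D|<3.1\cdot10^{20}$, $\ell>193$ and $|D|<4\ell^8$, then
$E(k)>100$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorems 1 and 2]{EKN} with the accompanying tables.
Part (2) is the reported result of the sieve
\cite[\S6, Algorithm 5]{EKN}: there are $1002279$ such fields, and none
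has exponent at most $100$. Part (1) rests on this same sieve, so the
proof in \cite{KK} depends on it as well.

In the rest of this section $p^*\in I$, $p$ is the prime dividing $p^*$,
and $q^*$ is a positive prime discriminant not divisible by $p$.

\begin{lemma}\label{norm}
Let $D=p^*q^*$, and let $k=\Q(\sqrt D)$ be admissible. For every prime
$\ell$ that splits in $k$ there are $a\in\{1,p\}$ and integers $X\geq0$,
$Y\geq1$ with
\begin{equation}\label{normeq}
4a\ell^u=(aX)^2+|D|Y^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pp\mid p^*$ and $\mathfrak q\mid q^*$ be the two ramified primes.
By genus theory their classes generate the $2$-torsion of $\Cl(k)$.
The square root of the squarefree part of $D$ generates $\mathfrak q$ or
$\pp\mathfrak q$, so $\pp$ alone suffices. Let $\mathfrak l$ lie above
$\ell$. Since $\mathfrak l^{2u}$ is principal, $\mathfrak l^u$ or
$\pp\mathfrak l^u$ has a generator $(Z+Y\sqrt D)/2$. It is divisible by
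$\mathfrak l$ and not by $\bar{\mathfrak l}$, so $Y\neq0$. Taking norms
gives $4a\ell^u=Z^2+|D|Y^2$, and $a\mid Z$ because $a\mid D$.
\end{proof}

We shall see that \eqref{normeq} leaves room for few small split primes,
whereas ERH forces many. For the latter we use Weil's explicit formula.

\begin{theorem}[Weil; see \cite{Po}, {\cite[\S2]{Od}}]\label{Weil}
Let $k$ be an imaginary quadratic field of discriminant $D$. Let $F$ be an
even continuous real function, smooth on $[0,T]$ and zero on
$[T,\infty)$, and put $\Phi(z)=\int_{-\infty}^\infty F(t)e^{(z-1/2)t}dt$.
Then
\begin{multline*}
\sum_\rho\Phi(\rho)=\Phi(0)+\Phi(1)
+F(0)\bigl(\log|D|-2\log8\pi-2\gamma\bigr)\\
+\int_0^\infty\frac{F(0)-F(t)}{\sinh(t/2)}\,dt
-2\sum_{\pp}\sum_{m\geq1}\frac{\log N\pp}{N\pp^{m/2}}F(m\log N\pp).
\end{multline*}
Here $\rho$ runs over the nontrivial zeros of $\zeta_k$, $\pp$ runs over
all prime ideals of $k$, and $\gamma$ is Euler's constant.
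\end{theorem}

\begin{lemma}\label{many}
Let $k$ be an imaginary quadratic field of discriminant $D$. For
$s\geq70$ put $x=s^2$, $T=\log x$ and $A=s-1/s-T$. Under ERH,
\[
\Psi:=\sum_{N\pp^m\leq x}\log N\pp\,\log\frac{x}{N\pp^m}
\ \geq\ A\,(A-\log|D|+4).
\]
\end{lemma}

\begin{proof}
Let $f(v)=\sinh(v/2)$ for $|v|\leq T/2$ and $f(v)=0$ otherwise. We apply
Theorem~\ref{Weil} to $F(t)=\int f(v)f(v-t)\,dv$. Explicitly,
\[
F(t)=\sinh\frac{T-t}2-\frac{T-t}2\cosh\frac t2\quad(0\leq t\leq T),
\qquad F(0)=\frac A2 .
\]
We have $\Phi(z)=\hat f(z-\frac12)\hat f(\frac12-z)$ with
$\hat f(z)=\int f(v)e^{zv}dv$. So $\Phi(\rho)\geq0$ under ERH.
Since $f$ is odd, $\hat f(\pm\frac12)=\pm\int f^2=\pm A/2$, and so
$\Phi(0)+\Phi(1)=-A^2/2$.

For $0\leq t\leq T$ we have
$-F(t)\leq\frac{T-t}2(\cosh\frac t2-1)\leq\frac{T-t}4e^{t/2}$.
Hence the last term of the formula, with its sign, is at most $\Psi/2$.

In the integral, write the numerator as the sum of $F(0)(1-e^{-t/2})$ and
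$F(0)e^{-t/2}-F(t)$. The first part contributes $4F(0)\log2$.
On $[0,T]$ the second part equals
\[
\Bigl(\frac1s+\frac{T-t}2\Bigr)\sinh\frac t2-\frac t2e^{-t/2}
\]
and contributes at most $T/s+T^2/4$. On $[T,\infty)$ it contributes
$A\int_T^\infty dt/(e^t-1)\leq A/(x-1)<1/s$. The quotient of
$T^2/4+(T+1)/s$ by $F(0)=\sinh(T/2)-T/2$ decreases in $s$ and is less
than $0.6$ at $s=70$. So the integral is less than $3.4F(0)$. As
$2\log8\pi+2\gamma>7.6$, we obtain
$0\leq-A^2/2+(A/2)(\log|D|-4)+\Psi/2$.
\end{proof}

\begin{theorem}\label{bound}
Let $D=p^*q^*$, and let $k=\Q(\sqrt D)$ be admissible. Under ERH,
$|D|<3.1\cdot10^{20}$.
\end{theorem}

\begin{proof}
Suppose not. We apply Lemma~\ref{many} with
$s=\frac32\log|D|>s_0:=70.77$.

Each of the two ramified primes contributes at most
$\int_0^T(T-t)\,dt=T^2/2$ to $\Psi$. Chebyshev's function satisfies
$\psi(t)<1.04t$ for all $t>0$ \cite[Theorem 12]{RS}, so the inert primes
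contribute at most
\[
4\sum_{j\leq s}\Lambda(j)\log\frac sj=4\int_1^s\psi(t)\frac{dt}t<4.16s .
\]
The contribution $\Psi_1$ of the split primes therefore satisfies
\begin{equation}\label{lower}
\Psi_1\geq A\,(A-\tfrac23s+4)-4.16s-T^2>817 .
\end{equation}
Indeed, at $s_0$ the middle expression exceeds
$62.23\cdot19.05-295-73$, and it increases for $s\geq s_0$ because
$dA/ds>0.97$.

Put $\theta=(4x^5/|D|)^{1/2}=2s^5e^{-s/3}$. This decreases for
$s\geq s_0$, so $\theta<0.202$. Let $\ell\leq x$ be a split prime; there
is one by \eqref{lower}. If $u=3$, then \eqref{normeq} gives
$Y^2\leq4027\,\theta^2/x^2<1$, which is absurd. So $u=5$, and
\eqref{normeq} gives
\[1\leq Y\leq\theta\sqrt a\,(\ell/x)^{5/2}.\]
This forces $a=p\geq25$, and so $|D|=pq^*$. Put $Y_0=\theta\sqrt p<40$.
The last inequality and \eqref{normeq}, divided by $p$, now yield
\begin{equation}\label{cong}
Y\leq Y_0,\qquad \ell\geq t_Y:=x\,(Y/Y_0)^{2/5},\qquad
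4\ell^5\equiv q^*Y^2\pmod p .
\end{equation}
In particular $\ell>x/5$, so $\ell$ is odd and $\ell^2>x$. Thus
$\Psi_1\leq2T\sum_\ell\log(x/\ell)$, the sum being over the split primes
$\ell\leq x$.

Let $\nu=\gcd(5,p-1)$. By \eqref{cong}, the primes $\ell$ belonging to a
given $Y$ lie in $[t_Y,x]$ and in at most $\nu$ residue classes modulo
$2p$. Their part of the sum is therefore at most
\[
\nu\Bigl(\log\frac x{t_Y}+\frac1{2p}\int_{t_Y}^x\log\frac xt\,dt\Bigr).
\]
This decreases in $Y$, so its sum over $1\leq Y\leq Y_0$ is at most its
integral over $0<Y<Y_0$, which is
\[
\nu Y_0\Bigl(\frac25+\frac1{2p}\int_0^x\Bigl(\frac tx\Bigr)^{5/2}
\log\frac xt\,dt\Bigr)=\nu Y_0\Bigl(\frac25+\frac{2x}{49p}\Bigr).
\]
Both $T\theta$ and $T\theta x$ decrease for $s\geq s_0$. At $s_0$ we have
$2T\theta<3.45$ and $2x/49<205$. Hence
\[
\Psi_1<3.45\,\nu\,\bigl(0.4\sqrt p+205/\sqrt p\bigr).
\]
If $p=37363$, then $\nu=1$ and the bracket is less than $79$. Otherwise
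$25\leq p\leq12451$ and $\nu\leq5$. The bracket is convex in $\sqrt p$,
and it is less than $46.6$ at both ends of this interval. In either case
$\Psi_1<3.45\cdot233<804$, contradicting \eqref{lower}.
\end{proof}

\begin{corollary}\label{small}
Under ERH, the smallest split prime $\ell$ of an admissible field
$k=\Q(\sqrt{p^*q^*})$ is at most $193$.
\end{corollary}

\begin{proof}
Otherwise $p<\ell^3$, and \eqref{normeq} gives $|D|\leq4p\ell^u<4\ell^8$.
Theorems~\ref{bound} and \ref{EKN}(2) then give $E(k)>100$, whereas
$E(k)\leq10$.
\end{proof}

\begin{remark}
Equation \eqref{normeq} with $a=1$ goes back at least to Boyd and
Kisilevsky \cite{BK}, and the variant with $a=p$ is used in \cite{KK}.
Lemma~\ref{many} is an estimate of the kind found in \cite{BS,LLS}, proved
by the positivity method of \cite{Od,Po}. Heath-Brown \cite{HB} bounded
the number of split primes for exponent $5$ by counting solutions of the
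norm equation. What we add is the count by the congruence in
\eqref{cong}. A large $p$ weakens the inequality $|D|\leq4p\ell^5$, but
it makes the congruence more restrictive.
\end{remark}

\section{Computation for the cases $u=3$ and $u=5$}\label{sec4}

We list solutions of the norm equation as in \cite[\S6]{EKN}, and then
adjoin one square root at a time as in \cite{KK}.

For $a\geq1$ let $S(a)$ be the set of discriminants of the fields
$\Q(\sqrt N)$, where
\[
N=(aX)^2-4a\ell^u<0,\qquad X\geq0,\qquad \ell\leq193\text{ prime},
\]
and the Kronecker symbol $\bigl(\frac Nm\bigr)$ differs from $1$ for all
primes $m<\ell$. Let $R$ be the set of positive prime discriminants $q^*$
such that, for some $p^*\in I$, the product $p^*q^*$ lies in
$S(1)\cup S(p)$ and $\Q(\sqrt{p^*q^*})$ is admissible. Even for $u=5$,
fewer than $6\cdot10^7$ numbers $N$ have to be inspected in all.

Put $\KK_1=\{\Q(\sqrt d)\mid d\in I\cup R\}$. For $n=2,3$ let $\KK_n$
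consist of the fields $K'(\sqrt d)\neq K'$, with $K'\in\KK_{n-1}$ and
$d\in I$, all of whose quadratic subfields are admissible. These finite
families are defined without reference to ERH.

\begin{theorem}\label{complete}
Let $n=2$ or $3$. Every $K\in\KK_n$ is an imaginary $n$-quadratic field
with $\Cl(K)\simeq C_u^r$, where $u^r$ is the odd part of the product of
the class numbers of its quadratic subfields. Under ERH, $\KK_n$ contains
every imaginary $n$-quadratic field $K$ with $E(K)\mid u$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{criterion} and
Lemma~\ref{odd}. Now assume ERH and $E(K)\mid u$. By
Theorem~\ref{criterion}, all quadratic subfields of $K$ are admissible,
and $K=\Q(\sqrt{d_1},\dots,\sqrt{d_n})$ with $d_2,\dots,d_n<0$.
If $d_1=8$ and $d_2$ is even, we replace these two numbers by $-4$ and
$-8$. A field of prime discriminant has odd class number, so every
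negative $d_i$ lies in $I$ by Theorem~\ref{EKN}(1).

If $d_1>0$, take $q^*=d_1$, $p^*=d_2$ and $D=p^*q^*$. The smallest split
prime $\ell$ of $\Q(\sqrt D)$ is at most $193$ by Corollary~\ref{small}.
By Lemma~\ref{norm}, $N=DY^2$ has the form $(aX)^2-4a\ell^u$ with
$a\in\{1,p\}$. For primes $m<\ell$ we have
$\bigl(\frac Nm\bigr)=\bigl(\frac Dm\bigr)\bigl(\frac Ym\bigr)^2\neq1$.
So $D\in S(a)$ and $d_1\in R$.

In all cases $\Q(\sqrt{d_1})\in\KK_1$. Adjoining the other $\sqrt{d_i}$
in turn gives $K\in\KK_n$.
\end{proof}

It remains to count the members of $\KK_2$ and $\KK_3$ by the rank $r$.
This enumeration is contained in the computations reported in
\cite[\S\S4--6]{KK}, from which we quote the values.
\begin{center}
$\begin{array}{|c|c|r|r|r|r|r|r|}
\hline
u&\text{family}&r=0&r=1&r=2&r=3&r=4&r\geq5\\ \hline
3&\KK_2&47&163&122&32&1&0\\
3&\KK_3&17&23&29&7&1&0\\ \hline
5&\KK_2&47&243&274&54&1&0\\
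5&\KK_3&17&18&26&6&1&0\\ \hline
\end{array}$
\end{center}
With this table, Theorem~\ref{complete} gives Theorems~\ref{three}
and~\ref{five}.

The following PARI/GP program transcribes the definitions above. As
stated in the introduction, we have not run it. A field is represented by
the set of discriminants of its quadratic subfields. The function
\texttt{bnfinit} assumes ERH, so for the unconditional lower bounds the
quadratic class groups of the retained fields must also be checked with
\texttt{bnfcertify}.

{\small
\begin{verbatim}
u = 5;                                       \\ or u = 3
cl(D)  = bnfnarrow(bnfinit(x^2-D,1))[2];
adm(V) = for(i=1,#V, if((2*u)%lcm(cl(V[i])), return(0))); 1;
pd(d)  = denominator(d)==1 && omega(d)==1 && isfundamental(d);
S(a) = {my(T=[]); forprime(l=2,193, for(X=0,sqrtint((4*l^u-1)\a),
  my(N=(a*X)^2-4*a*l^u);
  forprime(m=2,l-1, if(kronecker(N,m)==1, next(2)));
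  T=setunion(T,[coredisc(N)]))); T};
J = [d | d<-[-37363..-3], pd(d) && adm([d])];  S1 = S(1);
R(d) = [q | q<-concat(S1,S(factor(-d)[1,1]))/d, pd(q) && adm([d*q])];
grow(F) = {my(G=[]); foreach(F,V, foreach(J,d,
  my(W=Set(concat([V,[d],[coredisc(d*D) | D<-V]])));
  if(#W==2*#V+1 && adm(W), G=setunion(G,[W])))); G};
rk(V) = sum(i=1,#V, valuation(vecprod(cl(V[i])),u));
K1 = [[d] | d<-Set(concat(J,concat(apply(R,J))))];
K2 = grow(K1);  K3 = grow(K2);
print(matreduce(apply(rk,K2)), matreduce(apply(rk,K3)));
\end{verbatim}
}

\end{document}
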